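# Optimal rate for the emergence of objectivity of observables in infinite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Observers who each hold one fragment of an environment can, with few exceptions, learn little more about a quantum system than the outcome of one common measurement. For a harmonic oscillator of bounded mean energy and $N$ fragments, Knott *et al.* [Phys. Rev. Lett. **121**, 160401 (2018)] bounded the deviation from this behaviour by $O(N^{-1/17})$. Later work left the optimal exponent between $1/12$ and $1$. We show that the worst-case deviation has exact order $\sqrt{\ln N/N}$, logarithm included. More precisely, all but $m$ fragments obey a bound of order $\sqrt{\ln m/m}$, whatever the size of the environment, and an explicit channel attains this order. For $\ell\ge2$ modes the exact order is $m^{-1/(2\ell)}$. Both results follow from an upper and a lower bound valid for any discrete energy spectrum.

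---

How large must an environment be before the information it carries about a system is classical? Quantum Darwinism [1] describes observers who learn about a system by intercepting separate fragments of its environment. Brandão, Piani and Horodecki [2] proved that, for a finite-dimensional system and any dynamics, most fragments receive approximately the outcome of one and the same measurement. This property is called *objectivity of observables*.

Knott, Tufarelli, Piani and Adesso [3] extended the result to a harmonic oscillator with mean photon number at most $\bar n$. They showed that a fraction $1-\delta$ of the $N$ fragments deviate from objectivity by at most about $6.06\,\delta^{-1}(\bar n^7/N)^{1/17}$. Colafranceschi, Lami, Adesso and Tufarelli [4] refined this to $O\big((d^5\ln d/N)^{1/3}+\sqrt{\bar n/d}\,\big)/\delta$ for any truncation dimension $d$, which gives the exponent $1/13$ up to logarithms. They also raised the question of the optimal rate, and obtained the lower bound $1/(2N)$ from a pure loss channel. In dimension $d$, Qi and Ranard [5] showed that excluding $m$ fragments leaves an error $O(\sqrt{d^5\ln d/m})$. Combined with truncation, this gives the exponent $1/12$ up to logarithms. Optimal de Finetti bounds have recently been found for permutation-symmetric states of finite local dimension [6], but that setting has neither an energy constraint nor unequal fragments.

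In this paper we determine the optimal rate for the oscillator. The dependence on $N$ and $\delta$ is exact up to constants, and the dependence on the energy is exact up to a factor of order $\sqrt{3+\ln\bar n}$.

Let the system $A$ have Hamiltonian $H=\sum_{k\ge0}E_k|k\rangle\langle k|$, with $0=E_0\le E_1\le\cdots$. Let $\Lambda:\mathcal D(A)\to\mathcal D(B_1\otimes\cdots\otimes B_N)$ be a completely positive trace-preserving (cptp) map, and let $\Lambda_j=\mathrm{Tr}_{\backslash B_j}\circ\Lambda$ be its marginals. The fragments may differ from each other and may be infinite-dimensional. We compare channels in the same norm as Refs. [3,4]; see also [7].

**Definition 1** (Energy-constrained diamond norm). For $E>0$ and a Hermiticity-preserving map $\Delta$ on $A$,
$$
\|\Delta\|_{\diamond E}:=\sup_{\mathrm{Tr}(\rho_AH)\le E}\|(\Delta\otimes\mathrm{id}_C)(\rho_{AC})\|_1 ,
$$
where the supremum runs over all ancillas $C$ and states $\rho_{AC}$.

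The spectrum enters our bounds through a weight for each level and the resulting effective dimension of the lowest $m$ levels,
$$
r_k:=\frac{E}{E+E_k},\qquad d_m:=\sum_{k<m}r_k .
$$

**Theorem 1.** *Fix integers $m\ge1$ and $p\ge2$ such that $\sum_{k<m}r_k^{p-1}\le e^p$. For every $N$ and every cptp map $\Lambda$ there exist a finite POVM $\{M_l\}$, states $\sigma_{j,l}\in\mathcal D(B_j)$ and a set $S\subseteq\{1,\dots,N\}$ with $|S|>N-m$ such that, for all $j\in S$,*
$$
\|\Lambda_j-\mathcal E_j\|_{\diamond E}\le364\sqrt{\frac{p\,d_m}{m}},\qquad \mathcal E_j(X):=\sum_l\mathrm{Tr}(M_lX)\,\sigma_{j,l}. \tag{1}
$$

The proof is in Appendix A. The POVM is the same for all $j$, as objectivity requires, and the bound does not involve $N$. The choice $p=\max\{2,\lceil\ln m\rceil\}$ is always allowed. Whenever some power of $r_k$ is summable, however, $p$ can be chosen independently of $m$. This is what makes the bound sharp for bosonic modes.

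The converse holds even if each fragment may use its own measurement.

**Theorem 2.** *Let $1\le D\le m\le N$ be integers and $b:=\sum_{k=D}^m r_k$. There is a cptp map $\Lambda$ into $N$ qubits such that, for every $j\le m$ and every measure-and-prepare channel $\mathcal E$,*
$$
\|\Lambda_j-\mathcal E\|_{\diamond E}\ge\min\left\{\frac12\sqrt{\frac bm},\ \frac{b}{4m\,r_D}\right\}. \tag{2}
$$

We prove this in Appendix B. The channel converts each level between $D$ and $m$ into a single excitation shared among $m$ fragments. Each fragment then retains coherence between the vacuum and its own superposition of excited levels. For the oscillator, every doubling of the energy scale contributes about equally to $b$, which is the origin of the logarithm below.

To combine the theorems, let $\varepsilon_m$ be the infimum of the constants that can replace the right-hand side of the inequality in (1), for all $N$ and all $\Lambda$. Appendix C gives the following.

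**Corollary 1.** *For a harmonic oscillator, $H=\hat n$ and $E=\bar n$, and for all $m\ge\bar n\ge1$,*
$$
\frac1{20}\sqrt{\frac{\bar n}{m}\ln\Big(1+\frac m{\bar n}\Big)}\ \le\ \varepsilon_m\ \le\ 520\,\sqrt{3+\ln\bar n}\,\sqrt{\frac{\bar n}{m}\ln\Big(1+\frac m{\bar n}\Big)} . \tag{3}
$$
*For $\ell\ge2$ modes, $H=\hat n_1+\dots+\hat n_\ell$, and fixed $E$ and $\ell$, one has $\varepsilon_m=\Theta(m^{-1/(2\ell)})$.*

Taking $m=\lceil\delta N\rceil$ recovers the setting of Ref. [3]. At fixed energy, the bound $\delta^{-1}N^{-1/17}$ is replaced by $\sqrt{\ln(\delta N)/(\delta N)}$. Theorem 2 with $m=\lfloor\delta N\rfloor+1$ shows that this order cannot be improved. For $\bar n=1$ and $\delta=0.01$, the numerically optimised bound of Ref. [3] is still of order $0.1$ at $N=10^{60}$. The upper bound in (3) is below $0.1$ at $N=2\times10^{11}$, although we have not optimised its constant.

Theorem 1 also covers the exponential cut-off $\mathrm{Tr}(\rho e^{\omega\hat n})\le\Omega$ of Ref. [3], by taking $H=e^{\omega\hat n}-1$ and $E=\Omega-1$. The weights are then summable. The rate $(\ln N)^{4/3}N^{-1/3}$ found there therefore improves to $O(N^{-1/2})$. We do not claim optimality in this case.

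Our proof of Theorem 1 does not use the conditional mutual information argument of Refs. [2–5]. We first pass to the dual problem and tailor the argument to the distinguishing witness, as is done by different means in Ref. [6]. The dual problem asks for the top eigenvalue of a Hamiltonian that couples $A$ to each fragment. We probe it with a randomly ordered product of local factors, in the spirit of randomised Hamiltonian simulation [8]. This product can be reproduced by measuring each fragment at most once while updating a classical vector, much as in a stochastic power method [9]. A contour shift, related to the complex interpolation of Ref. [10], then links real and imaginary times. Weighting levels by inverse energy goes back to Ref. [4].

Two questions remain. We do not know whether the factor $\sqrt{3+\ln\bar n}$ in (3) can be removed. Also, our POVM comes from a minimax theorem, whereas the procedure of Ref. [5] is constructive. It would be useful to find an explicit measurement that attains the optimal rate.

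## Appendix A: Proving theorem one: the upper bound

Until the last step of this appendix, $A$ is finite-dimensional. Identity factors are omitted, and $B=B_1\cdots B_N$.

**Definition 2** (Admissible data). Let $\Gamma_j\ge0$ and $Y=Y^\dagger$ act on $A$, and let $G_j=G_j^\dagger$ act on $AB_j$. For $a\in A$, let $h_j(a)$ be the top of the spectrum of the operator $\langle a|G_j|a\rangle$ on $B_j$. The data are *admissible* if
$$
-\Gamma_j\le G_j\le\Gamma_j,\qquad \sum_jh_j(a)\le\langle a|Y|a\rangle\quad\text{for all }a\in A. \tag{A1}
$$
We write $W:=\sum_jG_j-Y$ and $V:=\sum_j\Gamma_j\,\mathrm{Tr}\,\Gamma_j$.

**Remark 1.** The first condition means that $G_j=\Gamma_j^{1/2}X_j\Gamma_j^{1/2}$ for a Hermitian contraction $X_j$. Hence
$$
\sum_jG_j^2\le V,\qquad \sum_jh_j(a)^2\le\langle a|V|a\rangle\quad\text{for }\|a\|=1. \tag{A2}
$$
Admissibility is preserved if all operators are multiplied on both sides by a positive invertible operator on $A$. It is also preserved if the $B_j$ are compressed to subspaces.

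In Lemmas 1–3 and Proposition 1 the data are admissible and all $B_j$ are finite-dimensional. We further assume that, for some $v>0$, some integer $q\ge1$ and some operator $P$ on $A$,
$$
V\le vP,\qquad 0\le P\le\mathbb 1,\qquad \mathrm{Tr}\,P^q\le e^q. \tag{A3}
$$

### 1. Two auxiliary estimates

**Lemma 1** (Unbiased measurement). *For each $j$ and $a\in A$ there are a finite POVM $\{M_z\}$ on $B_j$ and vectors $f_z\in A$ such that*
$$
\sum_z|f_z\rangle\otimes M_z=G_j|a\rangle,\qquad \|f_z\|^2\le4\langle a|\Gamma_j|a\rangle\,\mathrm{Tr}\,\Gamma_j .
$$
*The first equality is between operators from $B_j$ to $AB_j$.*

*Proof.* Drop the index $j$ and put $\alpha=\|\Gamma^{1/2}a\|$. If $\alpha=0$, take $f_z=0$. Otherwise let $\{|y\rangle\}$ be an eigenbasis of $\Gamma$, and define the operators $C_y=\alpha^{-1}\langle y|X\Gamma^{1/2}|a\rangle$ on the fragment. They satisfy $\sum_yC_y^\dagger C_y\le\mathbb 1$. For $z\in\{\pm1,\pm i\}^{\dim A}$ set
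$$
L_z=\mathbb 1+\sum_y\bar z_yC_y,\qquad M_z=\frac{L_z^\dagger L_z}{2\cdot4^{\dim A}},\qquad f_z=2\alpha\,\Gamma^{1/2}\sum_yz_y|y\rangle .
$$
Averaging over the phases gives
$$
\sum_zM_z=\tfrac12\Big(\mathbb 1+\sum_yC_y^\dagger C_y\Big)\le\mathbb 1,\qquad \sum_zz_yM_z=\tfrac12C_y .
$$
Complete the POVM with one further outcome whose vector is zero. Both claims follow. ∎

The next lemma uses three standard facts. Here $g$ is a standard real Gaussian vector.

1. *Gaussian concentration* [11]. If $F$ is $L$-Lipschitz, then $\mathbb Ee^{tF(g)}\le e^{t\mathbb EF(g)+t^2L^2/2}$.
2. *Sudakov–Fernique inequality* [11]. If two centred Gaussian processes satisfy $\mathbb E(X_a-X_{a'})^2\le\mathbb E(X'_a-X'_{a'})^2$ for all $a,a'$, then $\mathbb E\sup X_a\le\mathbb E\sup X'_a$.
3. *Matrix Khintchine inequality* [12]. If $\mathsf S=\sum_\nu g_\nu S_\nu$ with Hermitian $S_\nu$, then $\mathbb E\,\mathrm{Tr}\,\mathsf S^{2q}\le(2q-1)!!\,\mathrm{Tr}\big(\sum_\nu S_\nu^2\big)^q$.

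**Lemma 2** (Sampling error). *Let $\xi_j\in[-1,1]$ be independent centred random variables, and let $\Xi=\max_{\|a\|=1}\sum_j\xi_jh_j(a)$. For $u\ge0$,*
$$
\mathbb Ee^{2u\Xi}\le\exp\big(6u\sqrt{qv}+4u^2v\big).
$$

*Proof.* Let $F(g)=\max_{\|a\|=1}\sum_jg_jh_j(a)$. This function is convex, and by (A2) and (A3) it is $\sqrt v$-Lipschitz. Each $\xi_j$ is a conditional expectation of a symmetric sign, and a symmetric sign is a conditional expectation of $\sqrt{\pi/2}\,g_j$. Jensen's inequality and fact 1 give
$$
\mathbb Ee^{2u\Xi}\le\mathbb Ee^{u\sqrt{2\pi}F(g)}\le\exp\big(u\sqrt{2\pi}\,\mathbb EF(g)+\pi u^2v\big). \tag{A4}
$$

To bound $\mathbb EF(g)$, let $Q_j=\Gamma_j^{1/2}(|a\rangle\langle a|-|a'\rangle\langle a'|)\Gamma_j^{1/2}$. This operator has rank at most two, so
$$
|h_j(a)-h_j(a')|\le\|\mathrm{Tr}_A(Q_jX_j)\|\le\|Q_j\|_1\le\sqrt2\,\|Q_j\|_2 .
$$
Let $\{O_\nu\}$ be an orthonormal basis of the Hermitian operators on $A$, and put $\mathsf S=\sum_{j,\nu}g_{j\nu}\Gamma_j^{1/2}O_\nu\Gamma_j^{1/2}$. The process $\langle a|\mathsf S|a\rangle$ has mean squared increments $\sum_j\|Q_j\|_2^2$. Fact 2 therefore gives $\mathbb EF(g)\le\sqrt2\,\mathbb E\|\mathsf S\|$.

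Since $\sum_\nu O_\nu\Gamma_jO_\nu=(\mathrm{Tr}\,\Gamma_j)\mathbb 1$, we have $\mathbb E\mathsf S^2=V$. Fact 3, the bound $(2q-1)!!\le q^q$ and (A3) yield $\mathbb E\|\mathsf S\|\le\sqrt{eqv}$. Insert this in (A4) and use $\sqrt{\pi e}<3$. ∎

### 2. A randomly ordered product

Let $t_1,\dots,t_N$ be independent and uniform on $[0,2]$. For $\zeta\in\mathbb C$, define operators $T_s(\zeta)$ on $AB$, for $0\le s\le1$, as follows:

- $T_0=\mathbb 1$;
- $\partial_sT_s=-\zeta YT_s$ between the times $t_j$;
- $T_s=(\mathbb 1+2\zeta G_j)T_{s^-}$ at $s=t_j$.

The average $T(\zeta):=\mathbb E\,T_1(\zeta)$ is an entire function of $\zeta$.

Given the past, each fragment with $t_j>s$ jumps at rate $1/(2-s)$. Define
$$
\xi_j(s):=\frac{2}{2-s}\mathbf 1\{t_j>s\}-1 .
$$
For fixed $s$ these variables are independent and centred. They lie in $[-1,1]$ and have variance $s/(2-s)\le s$. The processes below are bounded and have at most $N$ jumps. Their expectations can therefore be differentiated by adding the deterministic derivative to the jump rates times the mean jumps. In particular,
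$$
\frac{d}{ds}\mathbb E\,T_s=\zeta\,\mathbb E\Big[\Big(W+\sum_j\xi_j(s)G_j\Big)T_s\Big]. \tag{A5}
$$

**Lemma 3.** *Let $\tau\in\mathbb R$.*

*(a) For unit vectors $a\in A$ and $\chi\in B$, and for $u\ge0$,*
$$
\|T(u+i\tau)\,(a\otimes\chi)\|\le\exp\big(3u\sqrt{qv}+8u^2v+6\tau^2v\big).
$$

*(b) Let $\psi,\varphi\in AB$ be unit vectors with $W\psi=\psi$ and $\langle\psi|P|\psi\rangle=1/3$. Then*
$$
\big|e^{-i\tau}\langle\psi|T(i\tau)|\varphi\rangle-\langle\psi|\varphi\rangle\big|\le\tfrac25|\tau|\sqrt v\,e^{3\tau^2v/2}.
$$

*Proof of (a).* Put $\zeta=u+i\tau$ and prepare $B$ in the state $\chi$. We evolve a classical vector $a_s\in A$, with $a_0=a$ and $\partial_sa_s=-\zeta Ya_s$ between jumps. At $s=t_j$ we measure $B_j$ with the POVM that Lemma 1 assigns to $a_{s^-}$. On outcome $z$ we set $a_s=a_{s^-}+2\zeta f_z$.

Fix the times $t=(t_j)$. No fragment is measured twice, so the outcome sequences $\mathbf z$ define a POVM $\{M_{\mathbf z}\}$ on $B$ whose elements are tensor products. Lemma 1 and induction over the jumps give
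$$
T_1(\zeta)|a\rangle=\sum_{\mathbf z}|a_1(\mathbf z)\rangle\otimes M_{\mathbf z}.
$$
Take the inner product with an arbitrary unit vector and apply Cauchy–Schwarz, using $\sum_{\mathbf z}M_{\mathbf z}=\mathbb 1$. This gives
$$
\|T_1(\zeta)(a\otimes\chi)\|^2\le\sum_{\mathbf z}\|a_1(\mathbf z)\|^2\langle\chi|M_{\mathbf z}|\chi\rangle=\mathbb E\big[\|a_1\|^2\,\big|\,t\big]. \tag{A6}
$$

Now let the times be random again. Given the past times and outcomes, an unmeasured fragment $B_j$ is in some state $\sigma$. If it jumps, then by Lemma 1 the mean of $\langle a_s|f_z\rangle$ is $\mathrm{Tr}(\sigma\langle a_s|G_j|a_s\rangle)$. This number is real and at most $h_j(a_s)$. The mean increase of $\|a_s\|^2$ in that jump is therefore at most
$$
4u\,h_j(a_s)+16|\zeta|^2\langle a_s|\Gamma_j|a_s\rangle\,\mathrm{Tr}\,\Gamma_j .
$$
Let $\Xi_s$ be the variable of Lemma 2 built from the $\xi_j(s)$. By (A1) and (A3), the total drift of $\|a_s\|^2$ is at most
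$$
2u\Big[\sum_j\big(1+\xi_j(s)\big)h_j(a_s)-\langle a_s|Y|a_s\rangle\Big]+\frac{16|\zeta|^2v}{2-s}\|a_s\|^2\ \le\ \Big(2u\,\Xi_s+\frac{16|\zeta|^2v}{2-s}\Big)\|a_s\|^2 .
$$
Put $U=2u\int_0^1\Xi_s\,ds$, which depends only on $t$. Since $16\ln2<12$, integrating the drift bound gives
$$
\mathbb E\big[\|a_1\|^2e^{-U}\big]\le e^{12|\zeta|^2v}.
$$
Jensen's inequality in $s$ and Lemma 2 give $\mathbb Ee^U\le e^{6u\sqrt{qv}+4u^2v}$. Finally, (A6) and Cauchy–Schwarz yield
$$
\|T(\zeta)(a\otimes\chi)\|\le\big(\mathbb E[\|a_1\|^2e^{-U}]\big)^{1/2}\big(\mathbb Ee^U\big)^{1/2},
$$
which proves (a).

*Proof of (b).* For $\zeta=i\tau$ the evolution between jumps is unitary. A jump of $B_j$ increases $\|T_s\varphi\|^2$ by $4\tau^2\|G_jT_s\varphi\|^2$. By (A2), (A3) and $4\ln2<3$, we get $\mathbb E\|T_s\varphi\|^2\le e^{3\tau^2v}$.

Equation (A5) and $W\psi=\psi$ give
$$
\frac d{ds}\Big(e^{-i\tau s}\,\mathbb E\langle\psi|T_s|\varphi\rangle\Big)=i\tau e^{-i\tau s}\,\mathbb E\langle\psi|\sum_j\xi_j(s)G_j\,T_s|\varphi\rangle .
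$$
By independence,
$$
\mathbb E\Big\|\sum_j\xi_j(s)G_j\psi\Big\|^2\le s\langle\psi|V|\psi\rangle\le\frac{sv}{3}.
$$
By Cauchy–Schwarz the derivative thus has modulus at most $|\tau|\sqrt{sv/3}\,e^{3\tau^2v/2}$. Integrate over $s$ and use $2/(3\sqrt3)<2/5$. ∎

The two parts of Lemma 3 are incompatible when $qv$ is small.

**Proposition 1.** *If a unit vector $\psi$ satisfies $W\psi=\psi$ and $\langle\psi|P|\psi\rangle=1/3$, then $qv>1/324$.*

*Proof.* Let $Q$ be the spectral projector of $P$ on $[1/6,1]$. By (A3) its rank is at most $(6e)^q$. From $P\le\frac16(\mathbb 1-Q)+Q$ we get $\|Q\psi\|^2\ge1/5$.

Put $\varphi=Q\psi/\|Q\psi\|$ and $\Phi(\zeta)=\langle\psi|T(\zeta)|\varphi\rangle$, so that $\Phi(0)\ge1/\sqrt5$. The Schmidt coefficients of $\varphi$ sum to at most $(6e)^{q/2}\le e^{1.4q}$. Lemma 3(a) then gives, for $u\ge0$,
$$
|\Phi(u+i\tau)|\le\exp\big(1.4q+3u\sqrt{qv}+8u^2v+6\tau^2v\big). \tag{A7}
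$$
Consider
$$
\mathcal I=\sqrt{\frac{8v}{\pi}}\int_{-\infty}^{\infty}e^{8v\zeta^2-\zeta}\,\Phi(\zeta)\,d\tau,\qquad\zeta=u+i\tau .
$$
The integrand is entire and, by (A7), decays like $e^{-2v\tau^2}$ uniformly for bounded $u\ge0$. By Cauchy's theorem, $\mathcal I$ does not depend on $u\ge0$.

At $u=0$, Lemma 3(b) gives
$$
|\mathcal I-\Phi(0)|\le\sqrt{\frac{8v}\pi}\cdot\frac25\sqrt v\int_{-\infty}^\infty|\tau|e^{-13v\tau^2/2}\,d\tau=\frac4{65}\sqrt{\frac8\pi}<\frac1{10}.
$$
Hence $|\mathcal I|>1/3$. At general $u$, (A7) gives
$$
|\mathcal I|\le2\exp\big(1.4q-u+3u\sqrt{qv}+16u^2v\big).
$$
Suppose $qv\le1/324$ and take $u=8q$. The exponent is then at most $q\,(1.4-8+24/18+1024/324)<-2q$. So $|\mathcal I|<2e^{-2}<1/3$, a contradiction. ∎

### 3. An operator inequality

From here on the $B_j$ are arbitrary. Let $R=\sum_{k<m}r_k|k\rangle\langle k|$ act on $A=\mathbb C^m$. Then $0<R\le\mathbb 1$, $\mathrm{Tr}\,R=d_m$ and $\mathrm{Tr}\,R^{p-1}\le e^p$.

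**Proposition 2.** *Take admissible data such that the numbers $c_j=\mathrm{Tr}(\Gamma_jR^{-1})$ satisfy $\sum_jc_j^2\le1$. Then there is an operator $K>0$ on $A$ with*
$$
W\le48\sqrt{p\,d_m}\;K,\qquad\mathrm{Tr}\,K\le1+e .
$$

*Proof.* Define
$$
\varrho=\sum_jc_j\Gamma_j,\qquad K=\frac R{d_m}+\varrho^{1-1/p}.
$$
We have $\mathrm{Tr}\,\varrho\le\mathrm{Tr}(\varrho R^{-1})\le1$, and therefore $\varrho\le K$. Concavity and Hölder's inequality give
$$
\mathrm{Tr}\,\varrho^{1-1/p}\le\sum_k\varrho_{kk}^{1-1/p}\le\Big(\sum_k\frac{\varrho_{kk}}{r_k}\Big)^{1-1/p}\Big(\sum_kr_k^{p-1}\Big)^{1/p}\le e .
$$
Thus $\mathrm{Tr}\,K\le1+e$. Since $K$ depends only on the $\Gamma_j$, it suffices to prove the inequality after compressing the $B_j$ to arbitrary finite-dimensional subspaces. We may also assume that $W$ has a positive eigenvalue.

We now choose an extremal vector to which Proposition 1 applies. Let
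$$
\mu=\sup\frac{\langle W\rangle}{\langle K\rangle^{2/3}\langle\varrho\rangle^{1/3}},
$$
where the supremum is over unit vectors of $AB$ with $\langle\varrho\rangle>0$. By (A1), $W\le2\sum_j\Gamma_j$, and this is at most a multiple of $\varrho$. Hence $\mu$ is positive and is attained at some vector $\psi_0$. Let $x\ge1$ be the value of $\langle K\rangle/\langle\varrho\rangle$ at $\psi_0$, and put
$$
\theta=\tfrac23\mu x^{-1/3},\qquad\lambda=\tfrac13\mu x^{2/3},\qquad Z=\theta K+\lambda\varrho .
$$
The weighted arithmetic–geometric mean inequality gives
$$
\langle W\rangle\le\mu\langle K\rangle^{2/3}\langle\varrho\rangle^{1/3}\le\langle Z\rangle
$$
for every vector, with equality throughout at $\psi_0$. Therefore $W\le Z$ and $W\psi_0=Z\psi_0$.

Multiply all the data on both sides by $Z^{-1/2}$, and mark the results with a tilde. Put
$$
\psi=\frac{Z^{1/2}\psi_0}{\|Z^{1/2}\psi_0\|},\qquad P=\lambda Z^{-1/2}\varrho Z^{-1/2}.
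$$
Then $\tilde W\psi=\psi$, $0\le P\le\mathbb 1$ and $\langle\psi|P|\psi\rangle=\lambda/(\theta x+\lambda)=1/3$.

It remains to verify (A3). Since $Z\ge\theta R/d_m$, we have $\mathrm{Tr}\,\tilde\Gamma_j\le c_jd_m/\theta$. It follows that
$$
\tilde V\le vP,\qquad v=\frac{d_m}{\theta\lambda}=\frac{9d_m}{2\mu^2x^{1/3}} .
$$
Next, $P$ has the same eigenvalues as $\lambda\varrho^{1/2}Z^{-1}\varrho^{1/2}$. From $Z\ge\theta\varrho^{1-1/p}$ we get
$$
\lambda\varrho^{1/2}Z^{-1}\varrho^{1/2}\le\frac\lambda\theta\,\varrho^{1/p}=\frac x2\,\varrho^{1/p}.
$$
Hence $\mathrm{Tr}\,P^p\le x^p$. With $q=p\,(1+\lfloor\ln x\rfloor)$ we obtain $\mathrm{Tr}\,P^q\le\mathrm{Tr}\,P^p\le e^q$.

For $x\ge1$ one has $1+\ln x\le3e^{-2/3}x^{1/3}<1.55\,x^{1/3}$. Proposition 1 now gives
$$
\frac1{324}<qv\le\frac{1.55\cdot9}{2}\,\frac{p\,d_m}{\mu^2},
$$
so $\mu<48\sqrt{p\,d_m}$. Finally, $\varrho\le K$ implies $W\le\mu K$. ∎

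### 4. From the operator inequality to a common measurement

For a Hermiticity-preserving map $\Delta$ with input $\mathbb C^m$, let $J(\Delta)=\sum_{k,k'<m}|k\rangle\langle k'|\otimes\Delta(|k\rangle\langle k'|)$ be its Choi operator. Define
$$
\|\Delta\|_R:=\max\big\{\|\Gamma^{1/2}J(\Delta)\Gamma^{1/2}\|_1:\ \Gamma\ge0,\ \mathrm{Tr}(\Gamma R^{-1})\le1\big\}.
$$

**Proposition 3.** *For every cptp map $\Lambda$ with input $\mathbb C^m$ there are measure-and-prepare channels $\mathcal E_j$, with one common finite POVM, such that*
$$
\sum_j\|\Lambda_j-\mathcal E_j\|_R^2<180^2\,p\,d_m .
$$

*Proof.* Let $\mathcal C$ be the set of tuples $(\mathcal E_j)$ of measure-and-prepare channels with a common finite POVM. It is convex, because the choice between two POVMs can be recorded in the outcome.

Let $\mathcal T$ be the set of tuples $(G_j)$ such that $-\Gamma_j\le G_j\le\Gamma_j$ for some $\Gamma_j\ge0$ with $\sum_j[\mathrm{Tr}(\Gamma_jR^{-1})]^2\le1$. This set is convex and weak-$*$ compact. Trace-norm duality and Cauchy–Schwarz give
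$$
\Big(\sum_j\|\Lambda_j-\mathcal E_j\|_R^2\Big)^{1/2}=\max_{\mathcal T}\sum_j\mathrm{Tr}\big[G_jJ(\Lambda_j-\mathcal E_j)\big].
$$
The pairing is affine and continuous in each argument, and $\mathcal T$ is compact. By Sion's minimax theorem [13], $\inf_{\mathcal C}$ and $\max_{\mathcal T}$ can be exchanged. We may therefore fix $(G_j)\in\mathcal T$.

For $\rho\ge0$ on $\mathbb C^m$, define
$$
F(\rho)=\sup\Big\{\sum_l\sum_jh_j(a_l):\ \sum_l|a_l\rangle\langle a_l|=\rho\Big\},
$$
where the decompositions are finite. The function $F$ is finite, concave and positively homogeneous. A supergradient $Y$ at the interior point $\mathbb 1$ therefore satisfies $F(\rho)\le\mathrm{Tr}(Y\rho)$ and $F(\mathbb 1)=\mathrm{Tr}\,Y$. Taking $\rho=|a\rangle\langle a|$ shows that the data are admissible.

Each decomposition of $\mathbb 1$ gives a POVM $M_l=(|a_l\rangle\langle a_l|)^T$, and then $J(\mathcal E_j)=\sum_l|a_l\rangle\langle a_l|\otimes\sigma_{j,l}$. Optimising the states $\sigma_{j,l}$ and the decomposition yields
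$$
\sup_{\mathcal C}\sum_j\mathrm{Tr}[G_jJ(\mathcal E_j)]\ge F(\mathbb 1)=\mathrm{Tr}\,Y .
$$
On the other hand, $J(\Lambda)\ge0$ and $\mathrm{Tr}_BJ(\Lambda)=\mathbb 1$. Proposition 2 thus gives
$$
\sum_j\mathrm{Tr}[G_jJ(\Lambda_j)]=\mathrm{Tr}\,Y+\mathrm{Tr}[WJ(\Lambda)]\le\mathrm{Tr}\,Y+48(1+e)\sqrt{p\,d_m}.
$$
Since $48(1+e)<179$, the claim follows. ∎

We now return to the infinite-dimensional system.

*Proof of Theorem 1.* Let $\Pi$ project onto the levels $0,\dots,m-1$. Apply Proposition 3 to the restriction of $\Lambda$ to these levels. Complete the POVM with the outcome $\mathbb 1-\Pi$, on which arbitrary states are prepared.

Write $\Delta_j=\Lambda_j-\mathcal E_j$, and let $S$ be the set of $j$ whose restricted map satisfies $\|\Delta_j\|_R\le180\sqrt{p\,d_m/m}$. By Proposition 3, fewer than $m$ indices lie outside $S$.

Let $\rho_{AC}$ obey the energy constraint. Then $\sum_k\langle k|\rho_A|k\rangle/r_k\le2$, which has two consequences.

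First, purify $\Pi\rho\Pi$ and take $\Gamma=(\Pi\rho_A\Pi)^T$. Since $\mathrm{Tr}(\Gamma R^{-1})\le2$,
$$
\|(\Delta_j\otimes\mathrm{id})(\Pi\rho\Pi)\|_1\le\|\Gamma^{1/2}J(\Delta_j)\Gamma^{1/2}\|_1\le2\|\Delta_j\|_R .
$$

Second, $\mathrm{Tr}[\rho(\mathbb 1-\Pi)]\le2r_m\le2d_m/m$. The gentle measurement lemma [14] states that $\|\rho-\Pi\rho\Pi\|_1\le2\sqrt{\mathrm{Tr}[\rho(\mathbb 1-\Pi)]}$, and a difference of two channels at most doubles the trace norm.

For $j\in S$ we conclude, using $p\ge2$, that
$$
\|\Delta_j\|_{\diamond E}\le360\sqrt{\frac{p\,d_m}m}+4\sqrt{\frac{2d_m}m}\le364\sqrt{\frac{p\,d_m}m}.\qquad∎
$$

## Appendix B: Proving theorem two: the lower bound

Let $|\mathrm{vac}\rangle$ be the all-zero state of the $N$ qubits, and let $|1_j\rangle$ be the state with only qubit $j$ excited. On the span of $|0\rangle,|D\rangle,\dots,|m\rangle$ define the isometry
$$
U|0\rangle=|\mathrm{vac}\rangle,\qquad U|k\rangle=\frac1{\sqrt m}\sum_{j=1}^me^{2\pi ijk/m}|1_j\rangle\quad(D\le k\le m).
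$$
This is a Fourier splitter, as in the example of Ref. [4], but here different levels of $A$ enter through different ports. The channel $\Lambda$ tests whether the input lies in this span. It applies $U$ if so, and outputs $|\mathrm{vac}\rangle$ otherwise.

Fix $j\le m$ and put
$$
b_2=\sum_{k=D}^mr_k^2\le r_Db,\qquad|\phi_j\rangle=\frac1{\sqrt{b_2}}\sum_{k=D}^mr_ke^{-2\pi ijk/m}|k\rangle,\qquad w=\frac{b_2}{2b}\le\frac12 .
$$
Then
$$
\eta:=\langle1_j|U|\phi_j\rangle=\frac{b}{\sqrt{m\,b_2}} .
$$
Since $r_kE_k\le E$, we also have $\langle\phi_j|H|\phi_j\rangle\le Eb/b_2$. The input
$$
\sqrt{1-w}\,|0\rangle_A|0\rangle_C+\sqrt w\,|\phi_j\rangle_A|1\rangle_C
$$
therefore obeys the energy constraint.

Let $\rho$ and $\sigma$ be the states of $B_jC$ that $\Lambda_j$ and $\mathcal E$ produce from this input, and let $\epsilon=\|\rho-\sigma\|_1$. Directly from the definition of $U$,
$$
\rho_{00,11}=\eta\sqrt{w(1-w)}\ge\eta\sqrt{w/2},\qquad\rho_{10,10}=0 .
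$$
Hence $\sigma_{10,10}\le\epsilon/2$ and $|\sigma_{00,11}|\ge\eta\sqrt{w/2}-\epsilon/2$. The marginal on $C$ is unchanged by $\mathcal E$, so $\sigma_{01,01}\le w$.

The state $\sigma$ is separable, so its partial transpose is positive [15]. This gives $|\sigma_{00,11}|^2\le\sigma_{01,01}\sigma_{10,10}$, and thus
$$
\eta\sqrt{\frac w2}\le\frac\epsilon2+\sqrt{\frac{w\epsilon}2}.
$$
One of the two terms on the right is at least half of the left-hand side. Therefore either
$$
\epsilon\ge\eta\sqrt{\frac w2}=\frac12\sqrt{\frac bm}\qquad\text{or}\qquad\epsilon\ge\frac{\eta^2}4\ge\frac b{4m\,r_D}.
$$
This proves (2). ∎

## Appendix C: Evaluating the bounds for bosonic modes

Any set $S$ with $|S|>N-m$ contains one of the fragments $1,\dots,m$. The right-hand side of (2) is therefore a lower bound on $\varepsilon_m$.

**One mode, upper bound.** Here $r_k=\bar n/(\bar n+k)$. For $\bar n\ge1$ we have $r_k\le2\bar n/(\bar n+k+1)$. Comparison with integrals gives
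$$
d_m\le2\bar n\ln(1+m/\bar n),\qquad\sum_kr_k^2\le1+\bar n .
$$
We can thus take $p=\max\{3,\lceil\ln(1+\bar n)\rceil\}\le3+\ln\bar n$. Theorem 1 and $364\sqrt2<520$ give the upper bound in (3).

**One mode, lower bound.** Put $y=\sqrt{1+m/\bar n}$ and $L=\ln(1+m/\bar n)\ge\ln2$. Choose $D=\lceil\bar n(y-1)\rceil$. Then $1\le D\le m$ and $r_D\le1/y\le\sqrt{\bar n/m}$. Moreover,
$$
b\ge\bar n\ln\frac{\bar n+m+1}{\bar n+D}\ge\bar n\ln\frac{\bar ny^2+1}{\bar ny+1}\ge\bar n\ln\frac{y^2+1}{y+1}\ge\frac{\bar nL}4 .
$$
The last step uses $(y^2+1)/(y+1)\ge(y+1)/2\ge\sqrt y$. Theorem 2 now gives
$$
\varepsilon_m\ge\min\left\{\frac14\sqrt{\frac{\bar nL}m},\ \frac L{16}\sqrt{\frac{\bar n}m}\right\}\ge\frac1{20}\sqrt{\frac{\bar nL}m}.
$$

**Several modes.** For $\ell\ge2$ modes there are $\binom{n+\ell}{\ell}$ levels of energy at most $n$. At fixed $E$ this gives $r_k=\Theta(k^{-1/\ell})$ and $d_m=\Theta(m^{1-1/\ell})$.

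The series $\sum_kr_k^{\ell+1}$ converges, so one value of $p$ works for all $m$. Theorem 1 then gives $\varepsilon_m=O(m^{-1/(2\ell)})$.

For the converse take $D=\lceil m/2\rceil$. Then $b\ge m\,r_m/2$, and $r_m/r_D$ is bounded away from zero. Theorem 2 gives
$$
\varepsilon_m\ge\min\left\{\sqrt{\frac{r_m}8},\ \frac{r_m}{8r_D}\right\}=\Omega\big(m^{-1/(2\ell)}\big).
$$
This completes the proof of Corollary 1. ∎

## References

[1] W. H. Zurek, Nat. Phys. **5**, 181 (2009).

[2] F. G. S. L. Brandão, M. Piani, and P. Horodecki, Nat. Commun. **6**, 7908 (2015).

[3] P. A. Knott, T. Tufarelli, M. Piani, and G. Adesso, Phys. Rev. Lett. **121**, 160401 (2018), arXiv:1802.05719.

[4] E. Colafranceschi, L. Lami, G. Adesso, and T. Tufarelli, J. Phys. A **53**, 395305 (2020), arXiv:2003.08153.

[5] X.-L. Qi and D. Ranard, Quantum **5**, 555 (2021), arXiv:2001.01507.

[6] F. G. Jeronimo, P. Wu, and H. Xu, *Optimal quantum de Finetti theorems via argmax rounding*, arXiv:2608.02590.

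[7] M. E. Shirokov, Probl. Inf. Transm. **54**, 20 (2018); A. Winter, arXiv:1712.10267.

[8] A. M. Childs, A. Ostrander, and Y. Su, Quantum **3**, 182 (2019); E. Campbell, Phys. Rev. Lett. **123**, 070503 (2019).

[9] E. Oja, J. Math. Biol. **15**, 267 (1982).

[10] D. Sutter, M. Berta, and M. Tomamichel, Commun. Math. Phys. **352**, 37 (2017).

[11] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013), Chs. 5 and 13.

[12] A. Buchholz, Math. Ann. **319**, 1 (2001); J. A. Tropp, Appl. Comput. Harmon. Anal. **44**, 700 (2018).

[13] M. Sion, Pacific J. Math. **8**, 171 (1958).

[14] A. Winter, IEEE Trans. Inf. Theory **45**, 2481 (1999); T. Ogawa and H. Nagaoka, IEEE Trans. Inf. Theory **53**, 2261 (2007).

[15] A. Peres, Phys. Rev. Lett. **77**, 1413 (1996).
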